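\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathscr H}
\newcommand{\cc}{\mathsf c}
\newcommand{\Heff}{H^{\rm eff}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\lL}{\lesssim_\Lambda}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\infs}{inf\,spec}

\begin{document}
\title{\textsc{The Yukawa$_2$ model in the non-relativistic limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Yukawa$_2$ model is a local relativistic quantum field theory of a Dirac field and a scalar meson field in two space-time dimensions. We study it in its physical vacuum, with no ultraviolet or volume cutoff, as the speed of light tends to infinity. We prove that all Wightman functions of the Dirac field converge, at an explicit rate, to those of Schr\"odinger particles and antiparticles interacting through the Yukawa potential.
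\end{abstract}

\section{Introduction}

Yukawa proposed in 1935 that the force between nucleons comes from the exchange of massive mesons \cite{Y}. For slow nucleons, his field theory should reduce to a Schr\"odinger equation with a screened pair potential. This potential is usually obtained by matching scattering amplitudes in lowest order. Our aim is to derive it from a relativistic quantum field theory without cutoffs. We work in two space-time dimensions, where such a theory was constructed by Glimm, Jaffe and Schrader \cite{G,GJ1,GJ2,Sch}. It requires infinite renormalizations of the meson mass and of the vacuum energy. With $\hbar$ and the fermion mass equal to one, the formal Hamiltonian is
\[
\int \wick{\Big(\psi^*(-ic\sigma_3\partial_x+c^2\sigma_1)\psi+\tfrac12\big(c^2\pi^2+(\partial_x\phi)^2+\mu^2\phi^2\big)+\lambda\phi\,\psi^*\sigma_1\psi\Big)}\,dx
\]
plus counterterms. The \emph{non-relativistic limit} is $c\to\infty$ with the coupling $\lambda>0$ and the range $1/\mu$ of the force held fixed. If lengths are measured in units of $1/c$ and energies in units of $c^2$, one obtains the model with $c=1$, coupling $g$ and meson mass $m$, where
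\begin{equation}\label{scaling}
g=\lambda\ve^{3/2},\qquad m=\mu\ve,\qquad \ve=1/c .
\end{equation}
It is observed over distances of order $\ve^{-1}$ and times of order $\ve^{-2}$. We use these units from now on.

\subsection{The renormalized Yukawa$_2$ model}

Let $\HH$ be the tensor product of the bosonic Fock space over $L^2(\R)$ and the fermionic Fock space $\mathcal F$ over $L^2(\R)\oplus L^2(\R)$. Its vacuum is $\Omega_0$. The operators $\hat a(k)$, $\hat b(p)$, $\hat d(p)$ annihilate mesons, fermions and antifermions. The free Hamiltonian $H_0=H_B+H_F$ is the second quantization of
\[
\omega(k)=(k^2+m^2)^{1/2},\qquad E(p)=(p^2+1)^{1/2},
\]
and $N=N_B+N_F$ counts all particles. For a bounded function $f$, called the multiplier, put
\[
a_f(x)=\int \frac{f(k)e^{ikx}\hat a(k)}{\sqrt{4\pi\omega(k)}}\,dk,\qquad
b_f(x)=\int \frac{f(p)e^{ipx}\hat b(p)}{\sqrt{2\pi}}\,dp,
\]
define $d_f$ like $b_f$, and let $\phi_f=a_f+a_f^*$. We omit the index if $f=1$. With $r_\pm(p)=(\frac12\pm\frac{p}{2E(p)})^{1/2}$, the time-zero fields are $\phi$, $\pi=i[H_B,\phi]$ and
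\[
\psi_1=b_{r_+}-d_{r_+}^*,\qquad \psi_2=b_{r_-}+d_{r_-}^* .
\]

Fix an even function $\chi\in C_c^\infty(-2,2)$ which equals one on $[-1,1]$ and is non-increasing on $[0,\infty)$. For $\Lambda\ge1$ let $\chi_\Lambda(p)=\zeta(\Lambda)\chi(p/\Lambda)$. Here $\zeta$ is smooth and non-decreasing, $\zeta(1)=0$, and $\zeta=1$ on $[2,\infty)$. Its only purpose is to switch off the interaction at $\Lambda=1$. Write $b_\pm,d_\pm$ for the fields with multiplier $r_\pm\chi_\Lambda$. The regularized density $\wick{\psi^*\sigma_1\psi}$ equals $\rho+J+J^*$, where
\[
\rho=b_+^*b_-+b_-^*b_++d_+^*d_-+d_-^*d_+,\qquad J^*=b_+^*d_-^*-b_-^*d_+^* .
\]
For a spatial cutoff $0\le h\in C_c^\infty(\R)$ we set $v=g\,h\,\phi_{\chi_\Lambda}$ and
\begin{equation}\label{HL}
H_\Lambda=H_0+\int v\,(\rho+J+J^*)\,dx+\delta_\Lambda\int\wick{v^2}\,dx,\qquad
\delta_\Lambda=\frac1{4\pi}\int\frac{\chi_\Lambda^4}{E}\,dp .
\end{equation}
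The last term is the logarithmically divergent mass counterterm. For a bounded open interval $I$, let $\mathfrak F(I)$ be the von Neumann algebra generated by $e^{i\phi(f)}$, $e^{i\pi(f)}$ and $\psi_j(f)$ with real $f\in C_c^\infty(I)$. We take two facts from the construction of the model. The appendix compares our convention with the original one.

\begin{proposition}[Glimm--Jaffe \cite{GJ1,GJ2}]\label{GJ}
{\rm(i)} As $\Lambda\to\infty$, $H_\Lambda-\infs H_\Lambda$ converges in the norm resolvent sense to a self-adjoint operator $H(h)\ge0$, which has a ground state.

{\rm(ii)} Let $O\in\mathfrak F(I)$ and $I_t=I+[-|t|,|t|]$. Then $\alpha_t(O)=e^{itH(h)}Oe^{-itH(h)}$ belongs to $\mathfrak F(I_t)$, and it is independent of $h$ provided $h=1$ on $I_t$.
\end{proposition}

Thus $\alpha_t$ is the dynamics without cutoffs. It commutes with the spatial translations $O\mapsto O_y$. The vacuum is defined as in \cite{Sch}. Fix a bounded probability density $\beta$ supported in $[-1,1]$, and let $\Omega_R$ be a normalized ground state of $H(\chi(\cdot/2R))$. A \emph{physical vacuum} $\ex{\cdot}_{\rm phys}$ is any weak$^*$ cluster point, as $R\to\infty$, of the states
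\begin{equation}\label{vac}
O\longmapsto \frac1R\int\beta(y/R)\,\ex{\Omega_R,O_y\Omega_R}\,dy .
\end{equation}

\subsection{Main result and discussion}

The limiting Hamiltonian acts on $\mathcal F$. On the sector with $n$ particles, each of which may be a fermion or an antifermion, it is
\[
\Heff=\sum_{j=1}^n\frac{p_j^2}2-\sum_{i<j}W(x_i-x_j)-\frac n2W(0),\qquad W(x)=\frac{\lambda^2}{2\mu}e^{-\mu|x|}.
\]
For $\cc\in\{b,d\}$ let $\cc(f)=\int\bar f(x)\cc(x)dx$ and $\cc(t,f)=e^{it\Heff}\cc(f)e^{-it\Heff}$. The corresponding components of the Dirac field are $\psi^b=(\psi_1+\psi_2)/\sqrt2$ and $\psi^d=(\psi_2-\psi_1)^*/\sqrt2$. We rescale them and remove the rest energy:
\[
\psi^\cc_\ve(t,f)=e^{it/\ve^2}\alpha_{t/\ve^2}\big(\psi^\cc(f_\ve)\big),\qquad f_\ve(x)=\ve^{1/2}f(\ve x).
\]
The symbol $\#$ indicates an operator or its adjoint.

\begin{theorem}\label{main}
Let $\lambda,\mu,t_0>0$, $k\in\mathbb N$ and $f_1,\dots,f_k\in C_c^\infty(\R)$. There are $C,\ve_0>0$ such that
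\[
\bigg|\Big\langle\prod_{j=1}^k\psi_\ve^{\cc_j}(t_j,f_j)^{\#_j}\Big\rangle_{\rm phys}
-\Big\langle\Omega_0,\prod_{j=1}^k\cc_j(t_j,f_j)^{\#_j}\,\Omega_0\Big\rangle\bigg|\le C\ve^{1/4}|\ln\ve|^C
\]
for all $\ve\le\ve_0$, every physical vacuum, all $|t_j|\le t_0$, and all choices of $\cc_j$ and $\#_j$.
\end{theorem}

\begin{remark}
Inner products of vectors created from the vacuum by such products are again Wightman functions. The theorem therefore describes the unitary evolution of states with any number of fermions and antifermions in the vacuum representation. There is no smallness condition on $\lambda$. We do not claim that the exponent $1/4$ is optimal, and we make no assertion about the mass spectrum or the scattering matrix.
\end{remark}

The Dirac sea and the meson field thus leave two traces in the limit. One is an instantaneous attraction, which is the same for particles and antiparticles. The other is the self-energy $-W(0)/2$. Annihilation into mesons is energetically allowed, but does not occur on this time scale.

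The closest earlier result for a relativistic theory is due to Dimock \cite{Dim}. He showed that the two-particle scattering amplitude and binding energy of $P(\phi)_2$ models tend to those of a Schr\"odinger operator with a $\delta$-potential. Potentials of non-zero range have been derived from the Nelson model \cite{Nel}, in which the matter particles are non-relativistic and their number is fixed. Davies \cite{Dav} did this with an ultraviolet cutoff, and Hiroshima \cite{Hir} removed the cutoff along with the limit. For the renormalized model, Gubinelli, Hiroshima and L\H orinczi \cite{GHL} obtained the Yukawa potential for the semigroup. C\'ardenas and Mitrouskas \cite{CM} obtained the Coulomb potential for the unitary group, with a rate. These four works concern three space dimensions.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|l|}\hline
\emph{Model}&\emph{UV cutoff}&\emph{Potential}&\emph{Convergence}&\\\hline
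$P(\phi)_2$&none&contact&two-body quantities&\cite{Dim}\\\hline
Nelson&fixed&smeared&unitary group&\cite{Dav}\\\hline
Nelson&joint limit&Yukawa&unitary group&\cite{Hir}\\\hline
Nelson&none&Yukawa&semigroup&\cite{GHL}\\\hline
Nelson&none&Coulomb&unitary group&\cite{CM}\\\hline
Yukawa$_2$&none&Yukawa&Wightman functions&Theorem \ref{main}\\\hline
\end{tabular}
\caption{Derivations of pair potentials from quantum fields.}
\end{table}

To our knowledge, Theorem \ref{main} is the first derivation of the Yukawa potential from a relativistic quantum field theory with pair creation and without cutoffs.

We mention some further related work. For the Wightman axioms of the weakly coupled model, see \cite{MS,CR}. A scaling limit of quantum electrodynamics with ultraviolet and spatial cutoffs is studied in \cite{Tak}. Sakamoto \cite{Sak} recently proved that the semigroup of the renormalized semi-relativistic Nelson model converges to that of the Nelson model. Delouche, Farnsworth and Riva \cite{DFR} use the two-body Schr\"odinger equation with potential $-W$, without a rigorous derivation, as a reference for numerical work on Yukawa$_2$.

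\medskip
\emph{Outline of the proof.} We introduce an auxiliary cutoff $K$, which is a power of $1/\ve$. Momenta above $K$ are removed by a dressing transformation. Below $K$ we use Duhamel's formula, divide the rapidly oscillating meson emission by its frequency, and control the rest by energy estimates. This technique is that of \cite{CM}. Here the division is built into a trial state, and the potential appears as the commutator \eqref{Gamma}.

The Dirac sea calls for three more steps. First, we eliminate pair creation by a unitary flow in the cutoff, with errors linear in the volume. The generator is a differential form of Glimm's dressing \cite{G}, and such flows are familiar from \cite{GW,Weg}. We obtain that the vacuum has particle density $O(\ve^{5/2})$, up to logarithms. Second, the relevant light cone has width $O(\ve^{-2})$, so the physical vacuum is close to the Fock vacuum inside it. Third, the particles occupy only a fraction $\ve$ of the cone. Averaging over their position makes their interaction with the remaining vacuum excitations negligible.

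\medskip
\emph{Organization of the article.} Section \ref{s2} defines the flow and states its properties. Section \ref{s3} contains the estimates that prove them. Theorem \ref{main} is proved in Section \ref{s4}.

\subsection{Notation}

\noindent- Constants $C$ depend only on $\lambda,\mu,\chi,\zeta,\beta$, and in Section \ref{s4} also on $t_0$, the test functions and the number of particles. We take $\ve$ small in terms of the same data.

\noindent- Let $\ell=\ln(\Lambda/\ve)$. We write $X\lesssim Y$ for $X\le C|\ln\ve|^CY$, and $X\lL Y$ for $X\le C\ell^CY$.

\noindent- $\ex O=\ex O_\Psi$ is the expectation in a normalized vector $\Psi$. Operator inequalities are meant in the form sense, and $\mathcal Q(H_0)$ is the form domain of $H_0$.

\noindent- For $F:\R\to\HH$ let $\nn F^2=\int\|F(x)\|^2dx$. If convolution with $G$ has a Fourier multiplier bounded by $c$, then
\begin{equation}\label{conv}
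\Big|\iint G(y-x)\ex{F(x),F'(y)}\,dx\,dy\Big|\le c\,\nn F\,\nn{F'} .
\end{equation}

\noindent- We often use the Schr\"odinger representation. There $\phi$ is a Gaussian random field, whose law $\mathbb P$ corresponds to the vacuum, and $v$ is a random function in $C_c^\infty(\R)$. On $L^2(\R)$, functions of $x$ act by multiplication and functions of $p$ as Fourier multipliers.

\section{The dressed Hamiltonian}\label{s2}

From now on $h=\chi(\cdot/2L)$ with $L\ge1$, and
\[
K=\ve^{-70},\qquad M=H_0+\ve^3L .
\]
The following proposition holds uniformly in both cutoffs.

\begin{proposition}\label{dress}
Let $L\ge1$ and $\Lambda\ge K$. Then
\begin{equation}\label{number}
N\lesssim \ve^{-1}(H_\Lambda-\infs H_\Lambda)+\ve^{5/2}L .
\end{equation}
Moreover, there are a unitary $V$ and a number $e$ such that $H_{K,\Lambda}=V^*H_\Lambda V-e$ satisfies
\begin{equation}\label{lower}
H_{K,\Lambda}\ge H_K-\ve^9M ,
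\end{equation}
and such that, for normalized $\Psi\in\mathcal Q(H_0)$ with at most $n\ge1$ particles,
\begin{equation}\label{upper}
\ex{H_{K,\Lambda}}\le\ex{H_K}+\ve^9\big(\ex M+n^2L\big),\qquad \|(V-1)\Psi\|\le\ve^9n^{3/2}L^{1/2}.
\end{equation}
\end{proposition}

We now define the flow that produces $V$. A dot denotes $\Lambda\partial_\Lambda$. The slow part $u$ of $v$ is given by
\[
\kappa=m,\quad u=0\quad(\Lambda<K);\qquad \kappa=\Lambda^{1/6},\quad u=g\,h\,\phi_{\chi(\cdot/\kappa)}\quad(\Lambda\ge K).
\]
In both cases the multipliers of $v-u$ and $\dot v$ are supported in $\{\omega\ge\kappa\}$. Write
\begin{equation}\label{D}
\int\big(\dot vJ^*+(v-u)\dot J^*\big)dx=D^++D^-,
\end{equation}
where $D^+$ creates a meson and $D^-$ annihilates one. With $\gamma(p)=p/E(p)$, set
\[
X^{\rm hi}=\int_0^\infty e^{-tH_0}D^+e^{tH_0}dt,\qquad
X^{\rm lo}=\int u\;b^*_{\gamma\dot\chi_\Lambda/E}\,d^*_{\chi_\Lambda}\,dx .
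\]
The first formula divides the kernel of $D^+$ by the energy created, so $[H_0,X^{\rm hi}]=D^+$. Let $X=X^{\rm hi}+X^{\rm lo}$ and $Y_\Lambda=X-X^*$, and solve
\[
\dot U_\Lambda=-Y_\Lambda U_\Lambda,\qquad U_1=1 .
\]
The generator is piecewise continuous in $\Lambda$. The cutoff fermion fields are bounded and $h$ has compact support. Hence, locally uniformly in $\Lambda$, the operator $Y_\Lambda$ is bounded relative to $(H_0+1)^{1/2}$, and it changes $H_0$ by a bounded amount. The Dyson series therefore converges, as it does for a Weyl operator. It defines unitaries which map $\mathcal D=\bigcap_{s>0}D(e^{sH_0})$ onto itself. All computations with the flow are made on $\mathcal D$.

\begin{lemma}\label{flow}
For $\Lambda\ne K$ we have $\dot H_\Lambda-[H_\Lambda,Y_\Lambda]=s_\Lambda+P_\Lambda+R_\Lambda$, where $s_\Lambda$ is a real number with $|s_\Lambda|\lL\ve^3L$. For $\Lambda<K$, $P_\Lambda=0$ and $\pm R_\Lambda\lesssim\ve^{1/2}M$. For $\Lambda>K$,
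\[
\pm R_\Lambda\lL\Lambda^{-1/6}M,\qquad 0\le P_\Lambda\le C\Lambda^{-1/2}\Big(\int u^4dx+N_F\Big).
\]
\end{lemma}

The term $P_\Lambda$ describes Pauli blocking of virtual pairs. Its sign allows us to drop it in lower bounds.

\section{Preliminary estimates}\label{s3}

A multiplier is \emph{admissible} if it is bounded by $C$ and supported in $[-2\Lambda,2\Lambda]$. The letters $B,B'$ denote fields $b_f$ or $d_f$, and $A,A'$ denote fields $g\,h\,a_f$, with admissible $f$. We call $A$ \emph{high} if $f$ is supported in $\{\omega\ge\kappa\}$.

For an operator $T$ on $L^2(\R)$ with momentum kernel $T(p,q)$, let
\begin{gather*}
\mathcal C^*(T)=\iint T(p,q)\hat b^*(p)\hat d^*(-q),\qquad \mathcal C(T)=\mathcal C^*(T)^*,\\
d\Gamma_b(T)=\iint T(p,q)\hat b^*(p)\hat b(q),\qquad d\Gamma_d(T)=\iint T(p,q)\hat d^*(-q)\hat d(-p),
\end{gather*}
and $d\Gamma_F=d\Gamma_b+d\Gamma_d$. Each of the four displayed operators has norm at most $\Tr|T|$. Its expectation is bounded by $\|T\|_\HS\ex{N_F}^{1/2}$, because $\|b(f)\|=\|d(f)\|=\|f\|_2$. The anticommutation relations give
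\begin{equation}\label{CAR}
\begin{split}
[\mathcal C(T),\mathcal C^*(Z)]&=\Tr(T^*Z)-d\Gamma_b(ZT^*)-d\Gamma_d(T^*Z),\\
[d\Gamma_F(T),\mathcal C^*(Z)]&=\mathcal C^*(TZ+ZT).
\end{split}
\end{equation}
Since $r_\pm(-p)=r_\mp(p)$, we have $\int vJ^*=\mathcal C^*(T_v)$ and $\int v\rho=d\Gamma_F(S_v)$ with
\begin{equation}\label{TS}
T_v=\chi_\Lambda(r_+vr_+-r_-vr_-)\chi_\Lambda,\qquad S_v=\chi_\Lambda(r_+vr_-+r_-vr_+)\chi_\Lambda .
\end{equation}

\subsection{Operator estimates}

\begin{lemma}\label{basic}
We have
\begin{gather}
\|B(x)\|\le C\Lambda^{1/2},\qquad \nn{B\Psi}^2\le C\ex{N_F},\qquad \nn{BB'\Psi}^2\lL\ex{H_F},\label{B}\\
\nn{A^\#\Psi}^2\le C\ve\ex{H_B}+C\ell\ve^3L .\label{A}
\end{gather}
Let $\kappa\ge m$ be arbitrary, let $A$ be high, and let $G$ have a multiplier bounded by one. Then
\begin{equation}\label{high}
\nn{A\Psi}\le\frac{Cg}\kappa\ex{H_B}^{1/2},\qquad
\Big|\iint G(y-x)\ex{\wick{A^\#(x)A'^\#(y)}}\,dx\,dy\Big|\lL\frac g\kappa\ex M .
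\end{equation}
\end{lemma}

\begin{proof}
The first two bounds in \eqref{B} and the first in \eqref{high} follow from the anticommutation relations and Plancherel's theorem. Taking $\kappa=m$ and using $\int[A,A^*]dx\le C\ell g^2L$ gives \eqref{A}.

Split $B$ and $B'$ into $O(\ell)$ pieces with $2^j\le E<2^{j+1}$. In a product of two pieces with indices $i\le j$, let the second act first. This gives $\nn{B_iB_j\Psi}^2\le C2^i2^{-j}\ex{H_F}$ and completes \eqref{B}.

In a normal ordered product, a high annihilator can be placed on the right and a high creator on the left. In either case it acts as $A$ on one of the two vectors $\Psi$. Now apply \eqref{conv}, and use \eqref{A} for the other factor.
\end{proof}

\begin{lemma}\label{scat}
The operator $S=\int v\rho\,dx$ satisfies
\[
\pm\dot S\le C\ve^{1/2}\Lambda^{-1/2}(H_B+N_F),\qquad \pm S\le C\ve^{1/2}(H_B+N_F).
\]
\end{lemma}

\begin{proof}
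We have $\ex S=2\,{\rm Re}\int\ex{A\Psi,\rho\Psi}dx$ with $A=gha_{\chi_\Lambda}$, and
\[
\nn{A\Psi}+\nn{\partial_xA\Psi}+\Lambda\nn{\dot A\Psi}\le C\ve^{1/2}\ex{H_B}^{1/2},\qquad \nn{B^*B'\Psi}\le C\Lambda^{1/2}\ex{N_F}^{1/2}.
\]
This settles the case $\Lambda\le2$ and the term with $\dot A$.

For $\Lambda\ge2$, each term of $\dot\rho$ has a factor $r_+(p)r_-(q)$ and is supported where $\max(|p|,|q|)\ge\Lambda$. Cut both momentum axes at $\pm\Lambda/2$ and $\pm\Lambda$. On a rectangle with $p\le-\Lambda/2$ or $q\ge\Lambda/2$, one of the two factors is at most $C/\Lambda$. On the other rectangles $p-q\ge\Lambda/2$. There $x\mapsto B^*B'\Psi$ has frequencies of modulus at least $\Lambda/2$, so $\nn{A\Psi}$ can be replaced by $2\Lambda^{-1}\nn{\partial_xA\Psi}$. This proves the first bound. The second follows by integration from $\Lambda=1$.
\end{proof}

The next lemma shows that \eqref{HL} is a closed form on $\mathcal Q(H_0)$. Its proof uses a density matrix inequality of the kind employed in \cite{BBHS}.

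\begin{lemma}\label{energy}
For all $\Lambda,L\ge1$,
\begin{gather}
H_0\le4\ell H_\Lambda+C\ell^3\ve^3L,\label{coerc}\\
|\ex{H_\Lambda-H_0}|\lL\ex{H_0}^{1/2}\big(\ve\ex{H_0}+\ve^3L\big)^{1/2}.\label{crude}
\end{gather}
\end{lemma}

\begin{proof}
Lemmas \ref{basic} and \ref{scat} give \eqref{crude}. For \eqref{coerc}, fix $v$ and a fermion state, and let $\alpha(p,q)=\ex{\hat d(-q)\hat b(p)}$. Since $\|d(f)\|=\|f\|_2$, we have $\int|\alpha|^2dq\le\ex{\hat b^*(p)\hat b(p)}$. Likewise $\int|\alpha|^2dp\le\ex{\hat d^*(-q)\hat d(-q)}$. Put $\tilde E=E-\frac14(1+E/\ell)\ge E/2$. Completing the square in $|\alpha|$ gives
\[
d\Gamma_F(\tilde E)+\int v(J+J^*)\ge-\iint\frac{|T_v(p,q)|^2}{\tilde E(p)+\tilde E(q)}\ge-\frac{\|v\|_2^2}{4\pi}\int\frac{\chi_\Lambda^4}{\tilde E}\ge-(\delta_\Lambda+C)\|v\|_2^2 .
\]
In the second step we used $|T_v(p,q)|\le(2\pi)^{-1/2}|\hat v(p-q)|\chi_\Lambda(p)\chi_\Lambda(q)$, the arithmetic--geometric mean inequality, and the Cauchy--Schwarz inequality at fixed $p-q$. Wick ordering changes $\delta_\Lambda\|v\|_2^2$ by at most $C\ell^2\ve^3L$. Therefore
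\[
H_\Lambda\ge H_B+\tfrac14N_F+\tfrac1{4\ell}H_F+S-C\|v\|_2^2-C\ell^2\ve^3L .
\]
We conclude with \eqref{A} and Lemma \ref{scat}.
\end{proof}

\subsection{Commutator estimates}

A \emph{vertex} is an operator $\int A^\#(x)j(x)dx$, where $j$ has one of the forms $b^*b$, $d^*d$, $db$, $b^*d^*$ with admissible multipliers. It is a \emph{creation vertex} in the last case, and it is high if $A$ is high.

\begin{lemma}\label{comm}
Let $\mathcal X$ be a creation vertex and $\mathcal X'$ a vertex. Then $|\ex{[\int v^2,\mathcal X]}|\lL\ve^2\ex M$. If $\mathcal X$ or $\mathcal X'$ is high, there is a number $s$ with $|s|\lL\Lambda\ve^3L$ such that
\[
|\ex{[\mathcal X',\mathcal X]}-s|\lL\big(\Lambda g/\kappa+\ve\Lambda^{1/2}\big)\ex M .
\]
\end{lemma}

\begin{proof}
Write $\mathcal X=\int\mathsf a(x)j(x)dx$ and $\mathcal X'=\int\mathsf a'(y)j'(y)dy$, where $\mathsf a,\mathsf a'$ are the meson factors. Every contraction of two meson factors equals $g^2h(x)h(y)G(y-x)$, where $G$ has a multiplier bounded by $C\omega^{-1}\mathbf 1_{|k|\le2\Lambda}$. By \eqref{conv}, the first expectation is at most $Cg^2m^{-1}\nn{v\Psi}\nn{j^*\Psi}$, which proves the first claim.

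For the second, we use the identity
\begin{equation}\label{three}
[\mathsf a'j',\mathsf aj]=\wick{\mathsf a'\mathsf a}\,[j',j]+\ex{\mathsf a'\mathsf a}_{\Omega_0}[j',j]+[\mathsf a',\mathsf a]\,j\,j' .
\end{equation}
The commutator $[j'(y),j(x)]$ is the sum of a scalar kernel with multiplier $O(\Lambda)$ and at most two terms $\Delta(y-x)B^*(x)B'^\#(y)$, where $\Delta$ has an admissible multiplier.

\emph{First term of \eqref{three}.} The scalar kernel contributes $\lL\Lambda(g/\kappa)\ex M$ by \eqref{high}. In the other terms, order the meson factors as in the proof of \eqref{high}. If necessary, anticommute the fermion fields so that all operators at $x$ stand on one side. This produces another scalar kernel with multiplier $O(\Lambda)$. Then \eqref{conv} and $\|B(x)\|\le C\Lambda^{1/2}$ give the same bound.

\emph{Second term.} Its scalar part is $s$. Since $\int_{|k|\le2\Lambda}\omega^{-1}\le C\ell$, we have $|s|\lL g^2\Lambda L$, and the multiplier of $G\Delta$ is $O(\ell)$. The other parts are therefore
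\[
\lL g^2\nn{B\Psi}\,\nn{hB'^\#\Psi}\le Cg^2\ex{N_F}^{1/2}(\Lambda L)^{1/2}\le Cg\Lambda^{1/2}\ex M .
\]

\emph{Third term.} By Plancherel's theorem and \eqref{B}, it is
\[
\lL g^2\Big(\frac{\ex{H_F}}m\Big)^{1/2}\Big(\int_{|k|\le2\Lambda}\|\widehat{hj'}(k)\Psi\|^2\frac{dk}{\omega(k)}\Big)^{1/2}.
\]
If $j'$ ends with an annihilator, the integral is at most $C\Lambda\ex{N_F}/m$. Otherwise $\widehat{hj'}(k)=\mathcal C^*(T)$ with $\|T\|^2_\HS\le C\Lambda L$. By \eqref{CAR}, $\|\mathcal C^*(T)\Psi\|^2\le\|\mathcal C(T)\Psi\|^2+\|T\|_\HS^2$, so the integral is $\lL\ex{H_F}/m+\Lambda L$. In both cases \eqref{scaling} bounds the term by $\lL\ve\Lambda^{1/2}\ex M$.
\end{proof}

The cancellation of the mass counterterm takes place in the next lemma.

\begin{lemma}\label{low}
Let $\Lambda\ge K$, $w=\chi_\Lambda^3\dot\chi_\Lambda\gamma^2/E\ge0$ and $P_\Lambda=2\,d\Gamma_F(uwu)$. Then
\[
\int u(\dot J+\dot J^*)+\dot\delta_\Lambda\int u^2-\Big[H_F+\int u(\rho+J+J^*),\,X^{\rm lo}-X^{{\rm lo}*}\Big]=P_\Lambda+R',
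\]
where $\pm R'\le C\Lambda^{-1/2}(\|u\|_{H^1}^2+N_F)$ and $0\le P_\Lambda\le C\Lambda^{-1/2}(\int u^4+N_F)$.
\end{lemma}

\begin{proof}
We may fix the function $u$. We have $X^{\rm lo}=\mathcal C^*(Z)$ with $Z=(\gamma\dot\chi_\Lambda/E)\,u\,\chi_\Lambda$. Let $\dot T_u$ be the derivative of $T_u$ at fixed $u$. By \eqref{CAR}, the left side is $\dot\delta_\Lambda\|u\|_2^2$ plus twice the real part of
\begin{multline}\label{five}
\mathcal C^*(\dot T_u-EZ-ZE)-\mathcal C^*(S_uZ+ZS_u)\\-\Tr(T_u^*Z)+d\Gamma_b(ZT_u^*)+d\Gamma_d(T_u^*Z).
\end{multline}

The kernel of $\dot T_u-EZ-ZE$ is $\hat u(p-q)F(p,q)$. Here $F$ is bounded and supported where $\Lambda\le\max(|p|,|q|)\le2\Lambda$. It vanishes on the diagonal, because $r_+^2-r_-^2=\gamma$, and $|\nabla F|\le C/\Lambda$ for $|p-q|\le\Lambda/2$. Hence $|F|\le C|p-q|/\Lambda$, and the Hilbert--Schmidt norm is at most $C\Lambda^{-1/2}\|u'\|_2$. So the first term of \eqref{five} belongs to $R'$.

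For the other terms use $\|fu\|_\HS\le\|f\|_2\|u\|_2$ and $\|[f,u]\|_\HS\le\|f'\|_2\|u'\|_2$. Let $t=\chi_\Lambda^2\gamma$ and $z=\gamma\chi_\Lambda\dot\chi_\Lambda/E$, so that $tz=w$. Since $r_\pm'\in L^2$ and $2r_+r_-=1/E\in L^2$, each of the operators
\begin{gather*}
S_u,\qquad \Lambda^{-1/2}T_u,\qquad T_u-tu,\qquad T_u-ut,\\
\Lambda^{1/2}Z,\qquad \Lambda^{3/2}(Z-zu),\qquad \Lambda^{3/2}(Z-uz)
\end{gather*}
has Hilbert--Schmidt norm at most $C\|u\|_{H^1}$. Thus $S_uZ$, $ZS_u$, $T_u^*Z-uwu$ and $ZT_u^*-uwu$ have trace norm at most $C\Lambda^{-1/2}\|u\|_{H^1}^2$. What remains is $P_\Lambda$ and
\[
\dot\delta_\Lambda\|u\|_2^2-2\Tr(uwu)=\frac{\|u\|_2^2}\pi\int\frac{\chi_\Lambda^3\dot\chi_\Lambda}{E^3}\,dp=O(\Lambda^{-2})\|u\|_2^2 .
\]
Finally, $uwu\ge0$ and $\|uwu\|_\HS\le\|w\|_2\|u\|_4^2\le C\Lambda^{-1/2}\|u\|_4^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flow}]
In each term of $D^+$, one of the created particles has energy at least $\Lambda/2$. For $\Lambda\ge2$ it is the particle whose cutoff was differentiated, and for $\Lambda<2$ it is either fermion. Absorbing $e^{t\Lambda/2}$ into its multiplier, we get
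\begin{equation}\label{rep}
X^{\rm hi}=\int_0^\infty e^{-t\Lambda/2}\mathcal X_t\,dt ,
\end{equation}
where $\mathcal X_t$ is a sum of six high creation vertices. Also, $\Lambda X^{\rm lo}$ is a sum of two creation vertices.

We now list the terms of $\dot H_\Lambda-[H_\Lambda,Y_\Lambda]$, omitting adjoints. The term $D^+$ cancels against $[H_0,X^{\rm hi}]$, and Lemma \ref{scat} bounds $\dot S$. By \eqref{B} and \eqref{high}, the expectations of
\[
D^-,\qquad 2\delta_\Lambda\int\wick{v\dot v},\qquad \dot\delta_\Lambda\int\wick{(v^2-u^2)}
\]
are $\lL(g/\kappa)\ex M$. Lemma \ref{comm} applies to the commutators
\[
\Big[\int v(\rho+J+J^*),X^{\rm hi}\Big],\quad\Big[\int(v-u)(\rho+J+J^*),X^{\rm lo}\Big],\quad\delta_\Lambda\Big[\int v^2,X\Big].
\]
Up to scalars of size $\lL\ve^3L$, their expectations are $\lL(g/\kappa+\ve\Lambda^{-1/2})\ex M$. For $\Lambda<K$ there are no other terms, and $g/\kappa=C\ve^{1/2}$.

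For $\Lambda>K$, Lemma \ref{basic} gives $|\ex{[H_B,X^{\rm lo}]}|\lL\kappa\Lambda^{-1}\ex M$. The remaining terms are those of Lemma \ref{low}, up to the Wick constant of $\dot\delta_\Lambda\int u^2$, which is $\lL\ve^3L$. By \eqref{A}, $\|u\|_{H^1}^2\lL\kappa^2M$. Since $\kappa=\Lambda^{1/6}$, the claim follows.
\end{proof}

\subsection{Energy estimates along the flow}

\begin{proof}[Proof of Proposition \ref{dress}]
Let $e_\Lambda=\int_1^\Lambda s_{\Lambda'}d\Lambda'/\Lambda'$. For normalized $\Psi_1\in\mathcal D$, put $\Psi_\Lambda=U_\Lambda\Psi_1$ and $\mathfrak e(\Lambda)=\ex{H_\Lambda}_{\Psi_\Lambda}-e_\Lambda$. Lemma \ref{flow} and \eqref{coerc} give
\[
\dot{\mathfrak e}=\ex{P_\Lambda+R_\Lambda}_{\Psi_\Lambda},\qquad \ex M_{\Psi_\Lambda}\lL|\mathfrak e|+\ve^3L,\qquad \mathfrak e(1)=\ex{H_0}_{\Psi_1}.
\]
Gr\"onwall's inequality on $[1,K]$ yields
\begin{equation}\label{g1}
|\mathfrak e(K)-\ex{H_0}_{\Psi_1}|\lesssim\ve^{1/2}\ex M_{\Psi_1}.
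\end{equation}
For $\Lambda>K$ and small $\ve$, powers of $\Lambda$ absorb all logarithms. Thus $\dot{\mathfrak e}\ge-\Lambda^{-1/7}(|\mathfrak e|+\ve^3L)$. Since $K^{-1/7}=\ve^{10}$, comparison with the corresponding differential equation gives
\begin{equation}\label{g2}
\mathfrak e(\Lambda)\ge\mathfrak e(K)-C\ve^{10}\big(|\mathfrak e(K)|+\ve^3L\big).
\end{equation}

For the upper bound we propagate fourth moments. Fix $x_0\in\R$ and $\kappa'\ge1$, and let $\xi=\phi_{\chi(\cdot/\kappa')}(x_0)$. This field commutes with $X^{\rm lo}$. The meson multipliers in \eqref{rep} have derivatives bounded by $C/m$, uniformly in $t$. Hence $[\xi,\mathcal X_t]$ is a sum of terms $g\int h(x)G(x_0-x)B^*B'^*dx$ with
\[
\|G\|_1\le C\|\hat G\|_{H^1}\le Cm^{-3/2}.
\]
It follows that $[\xi,Y_\Lambda]$ acts only on the fermions and has norm at most $Cgm^{-3/2}\le C$. By H\"older's inequality, $|\Lambda\partial_\Lambda\ex{\xi^4}_{\Psi_\Lambda}^{1/4}|\le C$.

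Suppose that $\Psi_1$ or $\Psi_K$ has at most $n$ particles. Integrate the last bound up to $\Lambda$, with $\kappa'=\Lambda^{1/6}$ held fixed. This gives $\ex{\int u^4}_{\Psi_\Lambda}\lL n^2L$. Therefore $\dot{\mathfrak e}\le\Lambda^{-1/7}(|\mathfrak e|+n^2L)$ for $\Lambda>K$, and
\begin{equation}\label{g3}
\mathfrak e(\Lambda)\le\mathfrak e(K)+C\ve^{10}\big(|\mathfrak e(K)|+n^2L\big).
\end{equation}

Set $V=U_\Lambda U_K^*$ and $e=e_\Lambda-e_K$. By \eqref{crude}, $|\mathfrak e(K)|\lesssim\ex M_{\Psi_K}$. So \eqref{g2} and \eqref{g3} give \eqref{lower} and the first part of \eqref{upper} on $\mathcal D$, and by closure in general. The kernel of $X$ has $L^2$ norm $\lL g(L/\Lambda)^{1/2}$. Hence
\[
\|(V^*-1)\Psi\|\le\int_K^\Lambda\|Y_{\Lambda'}\Psi\|\frac{d\Lambda'}{\Lambda'}\lesssim n^{3/2}(L/K)^{1/2},
\]
which gives the second part of \eqref{upper}.

It remains to prove \eqref{number}. Taking $\Psi_1=\Omega_0$ in \eqref{g1} and \eqref{g3} shows that $\infs H_\Lambda-e_\Lambda\lesssim\ve^{7/2}L$. Combining this with \eqref{g1}, \eqref{g2} and $H_0\ge mN$, we get for all $\Psi_1$
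\[
\ve\ex N_{\Psi_1}\lesssim\ex{H_\Lambda-\infs H_\Lambda}_{\Psi_\Lambda}+\ve^{7/2}L .
\]
For a creation vertex $\mathcal X$, the commutator $[N,\mathcal X]$ is $\mathcal X$ or $3\mathcal X$, and
\[
|\ex{\mathcal X}|\le\nn{BB'\Psi}\,\nn{A^\#\Psi}\lL\Lambda^{1/2}\ex N^{1/2}\big(\ve^2\ex N+\ve^3L\big)^{1/2}.
\]
Consequently $|\Lambda\partial_\Lambda\ex N_{\Psi_\Lambda}|\le\Lambda^{-1/4}(\ex N_{\Psi_\Lambda}+C|\ln\ve|^C\ve^3L)$. This implies $\ex N_{\Psi_\Lambda}\lesssim\ex N_{\Psi_1}+\ve^3L$, and \eqref{number} follows.
\end{proof}

\section{Proof of the main result}\label{s4}

In this section $L=2(t_0+1)\ve^{-2}$, and $\Av$ denotes the average over $y\in[-L,L]$. Define the isometry $\mathcal J_y:\mathcal F\to\HH$ by sending an $n$-particle wave function $\varphi$ to
\[
\ve^{n/2}\varphi\big(\ve(x_1-y),\dots,\ve(x_n-y)\big)
\]
times the meson vacuum. We suppress the labels $b,d$ of the particles. Let $\mathcal G_n$ be the space of $n$-particle wave functions with finite norm $\|\varphi\|_{H^3}+\||x|\varphi\|_2$.

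The group $e^{-it\Heff}$ is bounded on $\mathcal G_n$, locally uniformly in $t$. Indeed, $W$ is bounded and Lipschitz, so $H^3$ is the domain of $|\Heff|^{3/2}$. Moreover $i[\Heff,x_j]=p_j$.

The theorem rests on the following two statements.

\begin{lemma}\label{local}
For every physical vacuum and every $O\in\mathfrak F((-L,L))$,
\[
|\ex O_{\rm phys}-\ex O_{\Omega_0}|\lesssim\ve^{1/4}\|O\| .
\]
\end{lemma}

\begin{proposition}\label{dyn}
For every $\Lambda\ge K$ there is a number $\mathcal E$ such that, for $n\ge0$, $\varphi\in\mathcal G_n$ and $|t|\le2t_0$,
\[
\Av\big\|e^{-it(H_\Lambda-\mathcal E)/\ve^2}\mathcal J_y\varphi-e^{-int/\ve^2}\mathcal J_ye^{-it\Heff}\varphi\big\|\lesssim\ve^{1/4}\|\varphi\|_{\mathcal G_n}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $O$ be the product of Dirac fields in the theorem. It belongs to $\mathfrak F((-L,L))$ and $\|O\|\le C$. By Lemma \ref{local} and the translation invariance of $\Omega_0$, it suffices to compute $\Av\ex{O_y}_{\Omega_0}$.

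For $|y|\le L$, Proposition \ref{GJ} shows that all evolutions in $O_y$ are generated by $H(h)$, since $h=1$ on $[-2L,2L]$. By dominated convergence we may replace this operator by $H_\Lambda-\mathcal E$, provided the estimates are uniform in $\Lambda$.

Let $f_{\ve,y}=f_\ve(\cdot-y)$. The functions $r_\pm$ are Lipschitz and $r_\pm(0)=2^{-1/2}$, so
\[
\|\psi^\cc(f_{\ve,y})-\cc(f_{\ve,y})\|\le C\ve,\qquad \cc(f_{\ve,y})^\#\mathcal J_y=\mathcal J_y\,\cc(f)^\# .
\]
The operators $\cc(f)^\#$ are bounded from $\mathcal G_n$ to $\mathcal G_{n\pm1}$. Starting from $\Omega_0$ on the right, we replace the fields by these relations and the propagators by Proposition \ref{dyn}, one at a time. Each step has an average cost $\lesssim\ve^{1/4}$. The phases $e^{-int/\ve^2}$ cancel those in the definition of $\psi_\ve^\cc$. What is left is the Wightman function of $\Heff$.
\end{proof}

We prove Lemma \ref{local} in Subsection \ref{s41}. Subsection \ref{s42} reduces Proposition \ref{dyn} to an estimate at the cutoff $K$, which is proved in Subsection \ref{s43}.

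\subsection{A priori estimates for the vacuum}\label{s41}

The use of number estimates to control local restrictions of the vacuum goes back to \cite{GJ3,Sch}. We need a quantitative version. We obtain it from a local exchange of two copies of the fields, a device known from the study of the split property \cite{DL}.

\begin{proof}[Proof of Lemma \ref{local}]
Consider the spatial cutoff $\chi(\cdot/2R)$. As $\Lambda\to\infty$, the vectors $(H_\Lambda-\infs H_\Lambda+1)^{-1}\Omega_R$ converge to $\Omega_R$, and their energy above the bottom of the spectrum tends to zero. By \eqref{number} and lower semicontinuity,
\begin{equation}\label{density}
\ex N_{\Omega_R}\lesssim\ve^{5/2}R .
\end{equation}

Take two copies of the fields on $\HH\otimes\HH$, with a Klein factor in the second Dirac field. Let $\eta_1=\sin(\frac\pi2\chi(\cdot/L))$ and $\eta_2=\cos(\frac\pi2\chi(\cdot/L))$. For $F\in\{\phi,\pi,\psi_1,\psi_2\}$ put
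\[
F'=\eta_1F^{(1)}+\eta_2F^{(2)},\qquad F''=-\eta_2F^{(1)}+\eta_1F^{(2)} .
\]
This is a Bogoliubov transformation. An annihilator of the primed fields at momentum $q$ is a combination of annihilators and creators of the copies $j=1,2$. Up to signs and reflections of the momenta, the respective kernels are
\[
\Sigma_j^\pm(q,k)=(2\pi)^{-1/2}\hat\eta_j(q-k)\,\varsigma^\pm(q,k).
\]
For mesons, $\varsigma^\pm=(\omega(q)\pm\omega(k))/(2\sqrt{\omega(q)\omega(k)})$. For fermions,
\[
\varsigma^+=r_+(q)r_+(k)+r_-(q)r_-(k),\qquad \varsigma^-=r_+(q)r_-(k)-r_-(q)r_+(k).
\]
In both cases $|\varsigma^\pm|^2\le1+|q-k|/m$ and $\int|\varsigma^-(k+p,k)|^2dk\le Cp^2/m$. Hence
\[
\|\Sigma_j^-\|_\HS^2\le\frac{C\|\eta_j'\|_2^2}m\le\frac C{mL},\qquad \sup_k\int|\Sigma_1^\pm(q,k)|^2dq\le CL .
\]
A bounded Bogoliubov transformation with Hilbert--Schmidt off-diagonal part is unitarily implementable \cite{Sh,SS}. So $F'=\mathcal UF^{(1)}\mathcal U^*$ for a unitary $\mathcal U$. Since $F'=F^{(1)}$ on $(-L,L)$, this unitary commutes with $O\otimes1$.

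Let $\Omega_R^y$ be the translate of $\Omega_R$ for which $\ex{O_y}_{\Omega_R}=\ex O_{\Omega_R^y}$, and put $\Xi_y=\mathcal U^*(\Omega_R^y\otimes\Omega_0)$. Then $n_y=\ex{N\otimes1}_{\Xi_y}$ is the expected number of primed particles in $\Omega_R^y\otimes\Omega_0$. Normal order the creators and apply Plancherel's theorem in $y$. With \eqref{density}, this gives
\[
\frac1R\int\beta(y/R)\,n_y\,dy\le\frac{CL}R\ex N_{\Omega_R}+\frac C{mL}\lesssim\ve^{1/2}.
\]
The distance of $\Xi_y$ from $\Omega_0\otimes\HH$ is at most $n_y^{1/2}$, and $\ex O_{\Omega_R^y}=\ex{O\otimes1}_{\Xi_y}$. Therefore $|\ex O_{\Omega_R^y}-\ex O_{\Omega_0}|\le4n_y^{1/2}\|O\|$. This proves the claim for the states \eqref{vac}, uniformly in $R\ge1$, and hence for their cluster points.
\end{proof}

From now on we write $H=H_K-\infs H_K$ and $\mathcal V=H_K-H_0$. By \eqref{crude} and $\ex{H_K}_{\Omega_0}=0$,
\begin{equation}\label{small}
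\pm\mathcal V\le\tfrac1{10}H_0+c_0\quad\text{with } c_0\lesssim\ve,\qquad \infs H_K\le0 .
\end{equation}

\begin{lemma}\label{quasi}
There is a unit vector $\Omega\in D(H_0)$ with at most $n_*\lesssim1$ particles such that $\|H\Omega\|\le\ve^9$, $\ex N_\Omega\lesssim\ve^{1/2}$ and $\|\Omega-\Omega_0\|\lesssim\ve^{1/4}$.
\end{lemma}

\begin{proof}
Let $a$ be a large constant, and choose a unit vector $\Omega'$ with $\|H\Omega'\|\le\ve^{2a}$. By \eqref{number}, $\ex N_{\Omega'}\lesssim\ve^{1/2}$. Put $y_j=\|H_0^{1/2}\mathbf 1_{N\ge j}\Omega'\|$, which is at most one by \eqref{small}.

Choose $j_0\lesssim1$ with $mj_0\ge10c_0$. On the subspace $N\ge j_0$ we have $\pm\mathcal V\le H_0/5$. Also, $\mathcal V$ changes $N$ by at most three. Pairing $H\Omega'$ with $\mathbf 1_{N\ge j}\Omega'$ gives, for $j\ge j_0+3$,
\[
y_j^2\le\tfrac15y_jy_{j-3}+\ve^{2a},\qquad\text{hence}\qquad y_j\le\tfrac15y_{j-3}+\ve^a .
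\]
So $y_{n_*-3}\le2\ve^a$ for some $n_*\le j_0+Ca|\ln\ve|$.

Let $\Omega$ be $\mathbf 1_{N\le n_*}\Omega'$, normalized and with a suitable phase. The commutator $[\mathcal V,\mathbf 1_{N\le n_*}]$ involves only the sectors $|N-n_*|\le3$. There $\mathcal V$ is bounded by a power of $1/\ve$ that does not depend on $a$. Taking $a$ large gives $\|H\Omega\|\le\ve^9$. The other two bounds follow from the one on $\ex N_{\Omega'}$. Finally, $\Omega\in D(H_0)$ because $\mathcal V\mathbf 1_{N\le n_*}$ is bounded.
\end{proof}

\subsection{Removing the auxiliary cutoff}\label{s42}

Let $\|\varphi\|_{\mathcal G_n}=1$. From here on $t$ is the microscopic time, $|t|\le2t_0\ve^{-2}$. Let $\Phi=\Phi_t$ be the wave function of $e^{-int}\mathcal J_ye^{-i\ve^2t\Heff}\varphi$. It depends on $y$ only by translation, and
\begin{gather}
i\partial_t\Phi=(n+\Heff_\ve)\Phi,\qquad \Heff_\ve=\sum_j\frac{p_j^2}2-\frac{\ve^2}2\sum_{i,j}W(\ve(x_i-x_j)),\notag\\
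\|\nabla^k\Phi\|_2\le C\ve^k\quad(0\le k\le3),\qquad \|(x_j-y)\Phi\|_2\le C\ve^{-1}.\label{Phi}
\end{gather}
For an $\HH$-valued wave function $F$, define
\[
\mathcal I[F]=\frac1{\sqrt{n!}}\sum_{\cc_1,\dots,\cc_n}\int\cc_1^*(x_1)\cdots\cc_n^*(x_n)F(x)\,dx .
\]
If the values of $F$ contain $\lesssim1$ particles, then $\|\mathcal I[F]\|\lesssim\|F\|_{L^2(\R^n;\HH)}$. Our trial state is
\begin{equation}\label{trial}
\Psi_t=\mathcal I[Q\,\Phi_t\,\Omega],\qquad Q=1-\Theta+\tfrac12\Theta^2,\qquad \Theta(x)=g\sum_{j=1}^n\phi_\theta(x_j),
\end{equation}
with the even multiplier
\[
\theta=\frac{\chi_K^2\,(r_++r_-)}{\sqrt2\,(\omega+E-1)},\qquad 0\le\theta\le\frac1\omega .
\]

A polynomial $P$ of bounded degree in $\phi$ satisfies
\begin{equation}\label{poly}
\|P\Xi\|\lesssim\|P\|_{L^2(\mathbb P)}\|\Xi\|\qquad\text{if $\Xi$ has $\lesssim1$ particles.}
\end{equation}
This follows by expanding $P$ into Wick monomials. For every fixed $q<\infty$, the Gaussian variances give
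\begin{equation}\label{gauss}
\|\Theta(x)\|_{L^q(\mathbb P)}\le C\ve^{1/2},\qquad \|\nabla\Theta(x)\|_{L^q(\mathbb P)}+g\|\phi_{\chi_K}(x_j)\|_{L^q(\mathbb P)}\lesssim\ve^{3/2}.
\end{equation}
Together with Lemma \ref{quasi}, these bounds imply
\begin{equation}\label{close}
\|\Psi_t-\mathcal I[\Phi_t\Omega_0]\|\lesssim\ve^{1/4},\qquad\|(i\partial_t-n)\Psi_t\|\lesssim\ve^2 .
\end{equation}

\begin{lemma}\label{resid}
The residual $\mathcal R_t=(H-i\partial_t)\Psi_t$ satisfies $\Av\|\mathcal R_t\|\lesssim\ve^{9/4}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{dyn}]
Put $\mathcal E=e+\infs H_K$, $\mathbb A=V^*(H_\Lambda-\mathcal E)V+1$ and $\mathbb B=H+1$. By \eqref{small}, $M\le C\mathbb B$. Proposition \ref{dress} therefore gives
\[
\mathbb A\ge(1-\ve^6)\mathbb B,\qquad\ex{\Psi_t,\mathbb A\Psi_t}\le(1+\ve^6)\ex{\Psi_t,\mathbb B\Psi_t}.
\]
The form $\mathbb A-(1-\ve^6)\mathbb B$ lies between $0$ and $\mathbb A$. The Cauchy--Schwarz inequality for this form, and then \eqref{close}, yield
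\[
\|\mathbb A^{-1/2}(\mathbb A-\mathbb B)\Psi_t\|\le C\ve^3\|\mathbb B^{1/2}\Psi_t\|\lesssim\ve^3(1+\|\mathcal R_t\|).
\]
Thus $\tilde{\mathcal R}_t=(\mathbb A-1-i\partial_t)\Psi_t$ satisfies $\Av\|\mathbb A^{-1/2}\tilde{\mathcal R}_t\|\lesssim\ve^{9/4}$.

Let $\Pi=\mathbf 1_{\mathbb A\le n+2}$. Duhamel's formula gives
\[
\Av\|\Pi(e^{-it(\mathbb A-1)}\Psi_0-\Psi_t)\|\lesssim|t|\,\ve^{9/4}\lesssim\ve^{1/4}.
\]
On the range of $1-\Pi$, the operator $\mathbb A^{1/2}(\mathbb A-1-n)^{-1}$ is bounded. Since $(\mathbb A-1-n)\Psi_t=\tilde{\mathcal R}_t+(i\partial_t-n)\Psi_t$, we get $\Av\|(1-\Pi)\Psi_t\|\lesssim\ve^2$ at all times considered. So $\Pi$ can be dropped. We remove $V$ by \eqref{upper}, and replace $\Psi_0$ and $\Psi_t$ by \eqref{close}.
\end{proof}

\subsection{Main expansion}\label{s43}

It remains to prove Lemma \ref{resid}. All cutoffs now equal $K$. Let $\mathcal K=\sum_j(E(p_j)-1)$, and let $\mathcal S$ be the sum over the variables $x_j$ of the operators $S_v$ from \eqref{TS}.

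We move $H$ through the creation operators in $\mathcal I$. The term $H_F$ produces $n+\mathcal K$, and $\int v\rho$ produces $\mathcal S$. The term $\int vJ$ produces contractions of one or both of its annihilators, which we call $\mathcal R^{(1)}$ and $\mathcal R^{(2)}$. The other terms commute with the creation operators. All terms of $H$ except $H_B$ commute with $Q$. Therefore
\[
\mathcal R_t=\mathcal I[Q\Phi\,H\Omega]+\mathcal I[\mathcal R^{(0)}]+\mathcal R^{(1)}+\mathcal R^{(2)},
\]
where
\[
\mathcal R^{(0)}=\big((\mathcal K+\mathcal S)Q+[H_B,Q]-Q\Heff_\ve\big)\Phi\,\Omega .
\]
The first term is $\lesssim\ve^9$ by Lemma \ref{quasi}.

For a random wave function $F$ we write $\|F\|_0^2=\int\|F(x)\|_{L^2(\mathbb P)}^2dx$. Let $f_\pm=r_\pm\chi_K$, with convolution kernels $\nu_\pm$. Since $\|f_\pm'\|_1+\|f_\pm'''\|_1\le C$, we have $|\nu_\pm(z)|\le C\min(K,|z|^{-1},|z|^{-3})$. Hence
\begin{equation}\label{nu}
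\int(1+|z|)\,|\nu_\pm(z)|\,dz\lesssim1 .
\end{equation}

\subsubsection{The meson exchange term}

Let $\mathcal A=g\sum_ja_{\omega\theta}(x_j)$. Then $[H_B,\Theta]=\mathcal A^*-\mathcal A$, and
\begin{equation}\label{Gamma}
\begin{gathered}
{[H_B,Q]}=-(1-\Theta)(\mathcal A^*-\mathcal A)-\Gamma,\\
\Gamma=[\mathcal A,\Theta]=\frac{g^2}{4\pi}\sum_{i,j}\int\theta(k)^2e^{ik(x_i-x_j)}dk .
\end{gathered}
\end{equation}
Put $\mathcal L=\mathcal S-[\mathcal K,\Theta]-(\mathcal A+\mathcal A^*)$, which is linear in $\phi$. Commuting $\mathcal K$ and $\mathcal S$ to the right gives the exact identity
\begin{align}
\mathcal R^{(0)}={}&\Big((\mathcal K-\Gamma-\Heff_\ve)+(1-\Theta)\mathcal L\Big)\Phi\,\Omega\label{l1}\\
&+\Big(\tfrac12[[\mathcal K,\Theta],\Theta]-[\mathcal S,\Theta]+\tfrac12\mathcal S\Theta^2+(Q-1)(\mathcal K-\Heff_\ve)\Big)\Phi\,\Omega\label{l2}\\
&+2(1-\Theta)\,\Phi\,\mathcal A\Omega .\label{l3}
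\end{align}
By \eqref{poly}, it suffices to estimate the wave functions in \eqref{l1} and \eqref{l2} in the norm $\|\cdot\|_0$.

\emph{Cancellation of the potential.} We have $0\le1-\chi_K^2(r_++r_-)/\sqrt2\le C|k|$ and $E-1\le k^2/2$. Hence $0\le\omega^{-1}-\theta\le C\min(1,\omega^{-1})$, and so $\|\omega^{-2}-\theta^2\|_1\lesssim1$. On the other hand,
\[
\frac{g^2}{4\pi}\int\frac{e^{ikx}}{\omega(k)^2}\,dk=\frac{g^2}{4m}e^{-m|x|}=\frac{\ve^2}2W(\ve x).
\]
Together with $|E(p)-1-p^2/2|\le|p|^3$ and \eqref{Phi}, this gives
\[
\|(\mathcal K-\Gamma-\Heff_\ve)\Phi\|_2\lesssim\ve^3 .
\]

\emph{The linear term.} Since $|y|\le L$, \eqref{Phi} implies
\[
\|(1-h(x_j))f_\pm(p_j)\Phi\|_2\le L^{-1}\|(x_j-y)\Phi\|_2+C\|\nabla\Phi\|_2\le C\ve .
\]
So we may replace $h$ by one in $\mathcal L\Phi$, at a cost $\lesssim\ve^{5/2}$. Write $\phi(x)=\int e^{ikx}\xi(dk)$, where the Gaussian random measure $\xi$ has intensity $dk/(4\pi\omega)$. After the replacement, $\mathcal L=g\sum_j\int\xi(dk)e^{ikx_j}\mathfrak m_k(p_j)$ with
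\begin{multline*}
\mathfrak m_k(p)=\chi_K(k)\big(f_+(p+k)f_-(p)+f_-(p+k)f_+(p)\big)\\-\theta(k)\big(E(p+k)-E(p)+\omega(k)\big).
\end{multline*}
This symbol vanishes for $|k|\ge2K$, and $\mathfrak m_k(0)=0$ by the choice of $\theta$. Also $|\partial_p\mathfrak m_k|\le C+|k|\theta(k)\le C$. Therefore $\|\mathcal L\Phi\|_0\lesssim\ve^{5/2}$. The same bound holds for $(1-\Theta)\mathcal L\Phi$, by \eqref{gauss} and because $\mathcal L\Phi(x)$ is Gaussian.

\emph{The terms \eqref{l2}.} The double commutator equals
\begin{multline*}
g^2\sum_j\iint\xi(dk)\xi(dk')\,e^{i(k+k')x_j}\,\theta(k)\theta(k')\\
\times\big(E(p_j+k+k')-E(p_j+k)-E(p_j+k')+E(p_j)\big).
\end{multline*}
The last factor is bounded by $|kk'|$, and $|k|\theta(k)\le\mathbf 1_{|k|\le2K}$. By Wick's theorem, this term contributes $\lesssim\ve^3$. Next, with $e_j$ the $j$-th unit vector,
\[
[f_\pm(p_j),\Theta]F(x)=\int\nu_\pm(z)\big(\Theta(x-ze_j)-\Theta(x)\big)F(x-ze_j)\,dz .
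\]
Thus \eqref{gauss}, \eqref{nu} and H\"older's inequality give $\|[\mathcal S,\Theta]\Phi\|_0\lesssim\ve^3$ and $\|\mathcal S\Theta^2\Phi\|_0\lesssim\ve^{5/2}$. The last term of \eqref{l2} is $\lesssim\ve^{1/2}\ve^2$.

\emph{The term \eqref{l3}.} Here we use the average over $y$. For every $x_j$, the one-particle marginal of $|\Phi|^2$ has average at most $C/L$. Since $\omega\theta\le1$,
\[
\Av\|\Phi\,\mathcal A\Omega\|_{L^2(\R^n;\HH)}^2\le\frac{Cg^2}L\nn{a_{\omega\theta}\Omega}^2\le\frac{Cg^2}{mL}\ex N_\Omega\lesssim\ve^{9/2}.
\]
The factor $1-\Theta$ is harmless by \eqref{poly}. Altogether, $\Av\|\mathcal I[\mathcal R^{(0)}]\|\lesssim\ve^{9/4}$.

\subsubsection{The pair annihilation terms}

The term $\mathcal R^{(1)}$ describes a particle annihilating with an excitation of the vacuum. Up to constants and a relabelling of the variables, it is a finite sum of terms
\[
\mathcal I\Big[\int v(z)\,\big(f_\pm(p_1)Q\Phi\big)(z,\cdot)\,B(z)\Omega\,dz\Big]
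\]
with $n-1$ creation operators. Let $\varrho(z)=\|\Phi(z,\cdot)\|_2$. By \eqref{Phi}, $\|\varrho\|_1\le C\ve^{-1/2}$. By \eqref{poly} and \eqref{gauss}, the norm of the term is
\[
\lesssim g\int(|\nu_\pm|*\varrho)(z)\,\|B(z)\Omega\|\,dz .
\]
As a function of $y$, this is a convolution. The Cauchy--Schwarz and Young inequalities and \eqref{nu} give
\[
\Av\|\mathcal R^{(1)}\|\lesssim gL^{-1/2}\|\varrho\|_1\ex N_\Omega^{1/2}\lesssim\ve^{9/4}.
\]

The term $\mathcal R^{(2)}$ describes the annihilation of two of the $n$ particles. It is a finite sum of terms
\[
\mathcal I\Big[\int v(z)\,(\mathfrak s\,Q\Phi)(z,z,\cdot)\,dz\;\Omega\Big],\qquad \mathfrak s=f_+(p_1)f_-(p_2)-f_-(p_1)f_+(p_2).
\]
The symbol $\mathfrak s$ vanishes at the origin. Its kernel $\nu$ on $\R^2$ therefore has integral zero, and $\int|z||\nu(z)|dz\lesssim1$ by \eqref{nu}. Hence
\begin{equation}\label{pwave}
\mathfrak sF(x)=-\int_{\R^2}\int_0^1\nu(z)\,z\cdot\nabla F(x-az)\,da\,dz ,
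\end{equation}
where $z$ shifts the first two variables. By \eqref{Phi} and the trace inequality, the restrictions of $\Phi$ and $\nabla\Phi$ to any hyperplane $x_1-x_2={\rm const}$ have $L^2$ norms $O(\ve^{1/2})$ and $O(\ve^{3/2})$.

Write $Q=1+(Q-1)$. The first part gives a Gaussian variable, and \eqref{pwave} yields
\[
\Big\|\int v(z)(\mathfrak s\Phi)(z,z,\cdot)\,dz\Big\|_0\le\frac g{\sqrt{2m}}\,\big\|\mathfrak s\Phi|_{x_1=x_2}\big\|_2\lesssim\ve^{5/2}.
\]
For $F=(Q-1)\Phi$, \eqref{gauss} gives
\[
\|\nabla F(x)\|_{L^4(\mathbb P)}\lesssim\ve^{1/2}|\nabla\Phi(x)|+\ve^{3/2}|\Phi(x)| .
\]
By \eqref{pwave}, the function $\|\mathfrak sF(x)\|_{L^4(\mathbb P)}$ then has $L^2$ norm $\lesssim\ve^2$ on $\{x_1=x_2\}$. Since $v$ is supported in $[-4L,4L]$, H\"older's inequality bounds this contribution by $\lesssim gL^{1/2}\ve^2\lesssim\ve^{5/2}$.

Thus $\|\mathcal R^{(2)}\|\lesssim\ve^{5/2}$. This proves Lemma \ref{resid} and completes the proof of Theorem \ref{main}. \qed

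\appendix
\section{The convention in Proposition \ref{GJ}}

In \cite{GJ1,GJ2} the vacuum energy is renormalized by its second-order value. The cutoff Hamiltonians are then uniformly bounded below and converge in the norm resolvent sense. So their ground state energies converge, and subtracting these changes the limit only by a constant.

The mass counterterm may also be written with $\phi$ in place of $\phi_{\chi_\Lambda}$. The difference between the two choices is
\[
\delta_\Lambda g^2\sum_{j\ge0}\int h^2\,\wick{\big(\phi_{\chi_{2^{j+1}\Lambda}}^2-\phi_{\chi_{2^j\Lambda}}^2\big)}\,dx .
\]
Apply \eqref{high} to the $j$-th term, with cutoff $2^{j+1}\Lambda$ and $\kappa=2^j\Lambda$. For fixed $\ve$ and $h$ and large $\Lambda$, the sum is then form bounded by $\Lambda^{-1/2}M$. By \eqref{coerc}, its form bound relative to $H_\Lambda-\infs H_\Lambda+1$ tends to zero. Both choices therefore give the same operator $H(h)$.

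\end{document}
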